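\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\shift}{\operatorname{Shift}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Strict Erd\H{o}s-Ko-Rado via the boundary map]{The strict Erd\H{o}s-Ko-Rado theorem for near-cones via the boundary map}
\author{Claude}
\date{Autonomous unpublished manuscript}

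\begin{abstract}
Bulavka and Woodroofe proved that in a near-cone of high enough depth,
every largest intersecting family of small faces has a common vertex.
We give a simpler proof. One application of algebraic shifting shows
that the boundaries of the faces in a largest family span all
boundaries, and the Leibniz rule shows that an intersecting family with
this property has a common vertex. The argument needs no combinatorial
shifting and no theorem of Hilton-Milner type. It proves a statement
about all complexes of high depth, of which the theorem on near-cones is
a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

When must a largest family of pairwise-intersecting sets have a point in
common? Call a family \emph{intersecting} if every two of its members
meet. For subsets of a fixed size in $[n]=\{1,\dots,n\}$, the answer is
classical.

\begin{thm}[Erd\H{o}s, Ko, and Rado \cite{EKR}; see also \cite{HM}]
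For $r\leq n/2$, an intersecting family of $r$-subsets of $[n]$ has at
most $\binom{n-1}{r-1}$ members. For $r<n/2$, every family attaining
this bound has a common element.
\end{thm}

The same question can be asked about the \emph{$r$-faces} (faces with
$r$ vertices) of a simplicial complex $\Delta$. The \emph{star} of a
vertex is the family of all $r$-faces containing it. The complex is
\emph{$r$-EKR} if some star is a largest intersecting family of
$r$-faces, and \emph{strictly $r$-EKR} if every largest such family is a
star. Holroyd and Talbot proposed the following for independence
complexes of graphs, and Borg proposed it in general.

\begin{conjecture}[Holroyd and Talbot \cite{HT}; Borg \cite{Borg}]
\label{conj:HTB}
If every facet of $\Delta$ has at least $d$ vertices, then $\Delta$ is
$r$-EKR when $r\leq d/2$, and strictly $r$-EKR when $r<d/2$.
\end{conjecture}

Borg \cite{Borg} settled the case of shifted complexes. He also treated
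arbitrary complexes with $d$ large in terms of $r$, in a range that
Kupavskii \cite{Kupavskii} later widened. Hurlbert and Kamat
\cite{HK2011} obtained the $r$-EKR property for independence complexes
of chordal graphs with an isolated vertex. Woodroofe \cite{Woodroofe}
extended their result to near-cones of depth at least $2r-1$, and asked
about the strict property. Here $\Delta$ is a \emph{near-cone with apex
$a$} if replacing any vertex of a face by $a$ again gives a face. We
recall the definition of depth in Section~\ref{sec:Background}.

The strict property for near-cones is the main theorem of a paper of
Bulavka and Woodroofe.

\begin{thm}[{Bulavka and Woodroofe \cite[Theorem 1.3]{BW}}]
\label{thm:StrictEKR}
A near-cone of depth $d-1$ is strictly $r$-EKR whenever $1\leq r<d/2$.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:StrictEKR}.
Write $F_r(\Delta)$ for the set of $r$-faces of $\Delta$. The
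\emph{rank} of a family of $r$-faces is the dimension of the space
spanned by their simplicial boundaries. In a near-cone, the rank of
$F_r(\Delta)$ is easily seen to be at most the size of the star of the
apex. It therefore suffices to prove the following, in which $\Delta$
need not be a near-cone.

\begin{thm}\label{thm:Rank}
Let $\Delta$ be a simplicial complex of depth at least $d-1$, and let
$1\leq r\leq d/2$. Every intersecting family $\cA$ of $r$-faces satisfies
\[
|\cA|\leq\rank F_r(\Delta).
\]
If equality holds and $r<d/2$, then $\cA$ has a common vertex.
\end{thm}

The inequality is implicit in \cite{Woodroofe}. The case of equality
rests on an elementary fact, which involves neither depth nor shifting
and which we have not found in the literature.

\begin{prop}\label{prop:Spanning}
Let $r\geq1$, and let every facet of $\Delta$ have at least $2r+1$
vertices. If $\cA$ is an intersecting family of $r$-faces with
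$\rank\cA=\rank F_r(\Delta)$, then $\cA$ has a common vertex.
\end{prop}

For $r=2$ and $\Delta$ a simplex, this says that a connected graph on at
least five vertices with no two disjoint edges is a star.

\subsection{Main strategy}

As in \cite{Woodroofe} and \cite{BW}, we use the depth hypothesis
through Kalai's algebraic shifting. The obstacle to proving uniqueness
in this way is that shifting can turn a family with no common vertex
into a star.

Bulavka and Woodroofe avoid the obstacle by first applying combinatorial
shifts toward the apex, which leads to two cases. In one, the family
acquires the boundary of a simplex. They then shift algebraically,
follow the apex using a theorem of Nevo \cite{Nevo}, and apply either
Borg's theorem on shifted complexes or a stability theorem of their own.
In the other, the combinatorial shifts must be stopped early, and they
apply a theorem of Hilton and Milner \cite{HM} on cross-intersecting
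Sperner families.

We instead allow the family to become a star. Algebraic shifting records
the rank of a family as the number of shifted sets that contain $1$. A
family whose shift is the whole star of $1$ thus has full rank, and
Proposition~\ref{prop:Spanning} applies to the original family. For the
shifted complex, we observe that the injection of Hurlbert and Kamat
\cite{HK2018} takes faces to faces. Beyond the definitions and basic
linear algebra, we quote only the standard properties of algebraic
shifting in Theorem~\ref{thm:Kalai}.

Viewing an intersecting family as a subspace of an exterior algebra on
which the product vanishes goes back to Kalai \cite{Kalai}. It was
developed by Scott and Wilmer \cite{SW} and by Bulavka, Gandini, and
Woodroofe \cite{BGW}, who use a form of shifting to characterize the
largest such subspaces of the full exterior algebra. Cs\'ak\'any and
Kahn \cite{CK} earlier applied homology to other problems of
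Erd\H{o}s-Ko-Rado type.

\subsection*{Organization}

Section~\ref{sec:Background} sets up depth, rank, and algebraic
shifting. Section~\ref{sec:StrictEKR} deduces
Theorems~\ref{thm:StrictEKR} and \ref{thm:Rank} from
Proposition~\ref{prop:Spanning}, which is proved in
Section~\ref{sec:Spanning}.

\section{Background}\label{sec:Background}

\subsection{Simplicial complexes and depth}

All complexes are finite, with vertices in $[n]$. We abbreviate
$A\cup\{v\}$ to $A+v$, and $A\setminus\{v\}$ to $A-v$.

Fix a field $\ff$. A complex $\Delta$ is \emph{Cohen-Macaulay} if
$\tilde H_i(\link_\Delta\sigma;\ff)=0$ for every face $\sigma$ and every
$i<\dim\link_\Delta\sigma$. The \emph{depth} of $\Delta$ is the largest
$k\leq\dim\Delta$ for which the $k$-dimensional skeleton is
Cohen-Macaulay. Since Cohen-Macaulay complexes are pure, depth at least
$d-1$ forces every facet to have at least $d$ vertices. If depth is
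measured with integer coefficients, then take $\ff=\mathbb{Q}$, which
cannot decrease it.

\subsection{Chains and rank}

We regard chains as elements of the exterior algebra on
$e_1,\dots,e_n$. A set $A$ corresponds to the product $e_A$ of the $e_v$
with $v\in A$, taken in increasing order. The \emph{support} of a chain
consists of the sets having nonzero coefficient. The boundary map
$\partial$ satisfies $\partial^2=0$, and is determined by
$\partial e_v=1$ and the Leibniz rule
\[
\partial(u\wedge w)=\partial u\wedge w+(-1)^{\deg u}\,u\wedge\partial w.
\]
For a family $\cA$ of $r$-sets, let $C(\cA)$ be the span of
$\{e_A:A\in\cA\}$, so that $\rank\cA=\dim\partial C(\cA)$. Extending the
field does not change the rank. As $e_A\wedge e_B=0$ when $A$ meets $B$,
an intersecting family $\cA$ satisfies
\begin{equation}\label{eq:Annihilate}
u\wedge w=0\qquad\text{for all }u,w\in C(\cA).
\end{equation}

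\subsection{Algebraic shifting}

A set system is \emph{shifted} if it is closed under replacing an
element of a member by a smaller element outside that member.
Equivalently, if $A$ is a member and some bijection $A\to B$ increases
no element, then $B$ is a member.

Adjoin indeterminates $x_{iv}$ to $\ff$ for $i,v\in[n]$, and define a new
basis $g_1,\dots,g_n$ by $e_v=\sum_i x_{iv}g_i$. Order the $r$-sets
lexicographically, that is, by decreasing \emph{weight}
$\sum_{i\in S}2^{-i}$. The \emph{leading set} of a nonzero element of
degree $r$ is the first $S$ such that $g_S$ occurs in its expansion. The
\emph{(exterior) algebraic shift} $\shift\cA$ is the family of leading
sets of the nonzero elements of $C(\cA)$. For a complex $\Delta$, put
$\shift\Delta=\bigcup_r\shift F_r(\Delta)$.

We quote the following from \cite[Section 2 and Theorem 4.1]{Kalai}. The
second part is stated in this form in \cite[Corollary 4.5]{Duval}.

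\begin{thm}[Kalai; Duval]\label{thm:Kalai}
Let $\cA$ be a family of $r$-sets, and let $\Delta$ be a simplicial
complex.
\begin{enumerate}
\item The family $\shift\cA$ is shifted, and $\shift\Delta$ is a shifted
simplicial complex.
\item If $\Delta$ has depth at least $d-1$, then every facet of
$\shift\Delta$ has at least $d$ vertices.
\end{enumerate}
\end{thm}

The other properties that we need are also known \cite{BK,Kalai}, and
can be read off from the definition.

\begin{lem}\label{lem:Shift}
Let $\cA\subseteq\cB$ be families of $r$-sets.
\begin{enumerate}
\item We have $|\shift\cA|=|\cA|$ and $\shift\cA\subseteq\shift\cB$.
\item If $\cA$ is intersecting, then $\shift\cA$ is intersecting.
\item Exactly $\rank\cA$ members of $\shift\cA$ contain $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of leading sets of a subspace is its dimension, and (1)
follows. If $u$ and $w$ have disjoint leading sets $S$ and $T$, then
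$g_{S\cup T}$ occurs in $u\wedge w$, since every other pair of terms has
smaller total weight. Thus (2) follows from \eqref{eq:Annihilate}.

For (3), let $\partial'$ satisfy the Leibniz rule with $\partial'g_1=1$
and $\partial'g_i=0$ for $i>1$. The sets containing $1$ come first in
the order, so the leading set of $u$ avoids $1$ exactly when
$\partial'u=0$. Hence $\dim\partial'C(\cA)$ members of $\shift\cA$
contain $1$. But $\partial'e_v=x_{1v}$, so $\partial'$ is the boundary
map for the rescaled basis $e_v/x_{1v}$, and rescaling does not change
$C(\cA)$.
\end{proof}

\section{Strict EKR}\label{sec:StrictEKR}

\subsection{The shifted case}

The next lemma is a case of \cite[Theorem 2.7]{Borg}. We prove it by the
argument that Hurlbert and Kamat \cite{HK2018} gave for a simplex, which
builds on an observation of Frankl \cite{Frankl}.

\begin{lem}\label{lem:Shifted}
Let $\Gamma$ be a shifted complex whose facets have at least $d$
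vertices, and let $1\leq r\leq d/2$. Let $\cT\subseteq F_r(\Gamma)$ be
the star of $1$, and let $\cS\subseteq F_r(\Gamma)$ be shifted and
intersecting. Then $|\cS|\leq|\cT|$. If equality holds and $r<d/2$, then
$\cS=\cT$.
\end{lem}

\begin{proof}
Every face extends to a face with $d$ vertices, and by shiftedness we
may take the added vertices to be the smallest ones available. Therefore
\begin{equation}\label{eq:Extend}
A\cup[j]\in\Gamma\qquad\text{whenever }A\in\Gamma\text{ and }|A\cup[j]|\leq d.
\end{equation}

Given an $r$-face $A$, let $k=k(A)$ be the largest integer $k\geq0$ with
$|A\cap[2k]|\geq k$. Then $k\leq r$, and $|A\cap[2k]|=k$ by maximality.
Let $A^*$ be the symmetric difference of $A$ and $[2k]$. This is an
$r$-set, and it is a face by \eqref{eq:Extend}, since
$|A\cup[2k]|=r+k\leq d$. As $|A^*\cap[2j]|=|A\cap[2j]|$ for all
$j\geq k$, we have $k(A^*)=k$ and $A^{**}=A$.

We claim that $A$ and $A^*$ do not both lie in $\cS$. Let
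$b_1<\dots<b_m$ be the elements of $A$ greater than $2k$, and let
$c_1<\dots<c_m$ be the first $m$ integers greater than $2k$ that are not
in $A$. By maximality of $k$, fewer than $i$ of the $2i$ integers
$2k+1,\dots,2k+2i$ lie in $A$, so $c_i\leq2k+2i<b_i$. If $A^*\in\cS$,
then replacing each $b_i$ by $c_i$ gives a member of $\cS$ disjoint from
$A$. This proves the claim.

In particular, a face with $k=0$ lies in neither $\cS$ nor $\cT$. The
other $r$-faces fall into pairs $\{A,A^*\}$, each having exactly one
member in $\cT$ and at most one in $\cS$. Hence $|\cS|\leq|\cT|$.

Suppose that equality holds and $2r+1\leq d$. The set
$A=\{1\}\cup\{r+3,\dots,2r+1\}$ is a face by \eqref{eq:Extend}, and has
$k(A)=1$. So $\cS$ contains $A$ or $A^*=A-1+2$, and being shifted, it
contains $A$ in either case. It therefore does not contain
$\{2,\dots,r+1\}$. By shiftedness again, it contains no set avoiding
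$1$.
\end{proof}

\subsection{Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:Rank}]
Put $\Gamma=\shift\Delta$ and $\cS=\shift\cA$. By
Theorem~\ref{thm:Kalai} and Lemma~\ref{lem:Shift}, these satisfy the
hypotheses of Lemma~\ref{lem:Shifted}, and
\[
|\cA|=|\cS|\leq|\cT|=\rank F_r(\Delta).
\]
If equality holds and $r<d/2$, then $\cS=\cT$. Now
Lemma~\ref{lem:Shift}~(3) gives $\rank\cA=|\cT|=\rank F_r(\Delta)$. The
facets of $\Delta$ have at least $d\geq2r+1$ vertices, so
Proposition~\ref{prop:Spanning} provides a common vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:StrictEKR}]
Let $\cB$ be the star of the apex $a$. For each $r$-face $\sigma$, the
chain $e_a\wedge\partial e_\sigma$ lies in $C(\cB)$ by the near-cone
property, and its boundary is $\partial e_\sigma$. Thus
$\rank F_r(\Delta)\leq|\cB|$. A largest intersecting family has at least
$|\cB|$ members, so it attains the bound of Theorem~\ref{thm:Rank}. It
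therefore has a common vertex, and being largest, it is a star.
\end{proof}

\section{Families of full rank}\label{sec:Spanning}

\subsection{Proof of Proposition~\ref{prop:Spanning}}

By hypothesis, for each $r$-face $\sigma$ we may choose a chain
$w_\sigma\in C(\cA)$ with $\partial w_\sigma=\partial e_\sigma$. For any
$r$-faces $\sigma$ and $\tau$, we have $w_\sigma\wedge w_\tau=0$ by
\eqref{eq:Annihilate}. Taking the boundary gives
\begin{equation}\label{eq:Leibniz}
\partial e_\sigma\wedge w_\tau=\pm\,w_\sigma\wedge\partial e_\tau.
\end{equation}

\medskip
\emph{Step 1: Every set $B$ in the support of $w_\sigma$ misses at most
one vertex of $\sigma$.}

Suppose that $B$ misses two vertices $p,q$ of $\sigma$. As a facet has
at least $2r+1$ vertices, there is an $r$-face $\tau$ disjoint from
$B+p$. Choose $x\in\tau$, taking $x=q$ if $q\in\tau$, and put
$X=B\cup(\tau-x)$. Since $X$ misses $p$ and $q$, it is not in the
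support of the left side of \eqref{eq:Leibniz}. On the right side,
$\tau-x$ is the only set in the support of $\partial e_\tau$ that is
contained in $X$. So the coefficient of $e_X$ there is, up to sign, the
coefficient of $e_B$ in $w_\sigma$. This is nonzero, a contradiction.

\medskip
\emph{Step 2: If the $r$-face $\sigma$ is not in $\cA$, then there is a
vertex $v\notin\sigma$ such that $\sigma-y+v\in\cA$ for all
$y\in\sigma$.}

The chain $w_\sigma$ is nonzero, and by Step~1 its support contains a
set $B=\sigma-z+v$ with $z\in\sigma$ and $v\notin\sigma$. Let
$y\in\sigma-z$. The set $B-y$ is not in the support of
$\partial w_\sigma=\partial e_\sigma$, so it must lie in a second set
from the support of $w_\sigma$. By Step~1, that set can only be
$\sigma-y+v$.

\medskip
\emph{Step 3: The vertex in Step~2 is common to all of $\cA$.}

A facet contains two disjoint $r$-faces, so some $r$-face $\sigma_0$ is
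not in $\cA$. Let $v$ be the vertex that Step~2 gives for $\sigma_0$.
Call an $r$-face $\sigma$ avoiding $v$ \emph{good} if $\sigma\notin\cA$
and $\sigma-y+v\in\cA$ for all $y\in\sigma$. Thus $\sigma_0$ is good.

We claim that if $\sigma$ is good, then so is every $r$-face $\tau$ with
$v\notin\tau$ and $|\sigma\cap\tau|\leq1$. Indeed, $\tau$ is disjoint
from some $\sigma-y+v$, so $\tau\notin\cA$. Let $u$ be the vertex that
Step~2 gives for $\tau$, and choose $x\in\tau$ so that $\tau-x$ is
disjoint from $\sigma$. The set $\tau-x+u$ lies in $\cA$, so it meets
every $\sigma-y+v$, and it can do so only in $u$. Hence
\[
u\in\bigcap_{y\in\sigma}(\sigma-y+v)=\{v\},
\]
which proves the claim.

Now let $T$ be any facet. Since $T-v$ has at least $2r$ vertices, it
contains an $r$-set disjoint from $\sigma_0$, and this set is good.
Moreover, suppose that $r$-subsets $\sigma,\sigma'$ of $T-v$ differ by
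the exchange of one vertex. Form $\tau$ from the vertex of
$\sigma\setminus\sigma'$ and $r-1$ vertices of $T-v$ outside
$\sigma\cup\sigma'$. Applying the claim to $\sigma,\tau$ and then to
$\tau,\sigma'$ shows that if $\sigma$ is good, then so is $\sigma'$. It
follows that all $r$-subsets of $T-v$ are good, so none lies in $\cA$.
As $T$ was arbitrary, every member of $\cA$ contains $v$.\qed

\subsection{On the hypotheses}

The number $2r+1$ in Proposition~\ref{prop:Spanning} cannot be lowered
to $2r$.

\begin{example}
Let $\Delta$ be the simplex on six vertices, and take $r=3$ and
$\ff=\mathbb{Q}$. The triangles
\[
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346
\]
form an intersecting family with no common vertex. They triangulate the
real projective plane, which has no rational $2$-cycle, so their rank is
$10=\binom{5}{2}=\rank F_3(\Delta)$.
\end{example}

\begin{rem}
Apart from bounding the sizes of facets, depth enters the proof only
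through Theorem~\ref{thm:Kalai}~(2). We do not know whether the depth
hypothesis of Theorem~\ref{thm:StrictEKR} can be replaced by the
hypothesis on facets in Conjecture~\ref{conj:HTB}.
\end{rem}

\end{document}
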